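\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rhp}[thm]{RH problem}
\numberwithin{equation}{section}

\begin{document}
\title{Painlev\'e II asymptotics of the determinant of the modified Bessel functions in a full complex neighborhood of the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $n\times n$ Toeplitz determinant $\det(I_{j-k-\nu}(t))$, which is the partition function of the Gross-Witten-Wadia model with a logarithmic term. Chen, Xu and Zhao expressed its logarithmic derivative, to leading order, through the Hastings-McLeod solution of the inhomogeneous Painlev\'e II equation, for fixed $\nu$ and real $t=n+O(n^{1/3})$ away from the poles. We prove that the $\tau$-function of this solution describes the determinant itself, with an exponentially small error, for all complex $t$ and $\nu$ with $|t-n|+|\nu|\le cn$. The expansion includes the constant factor and remains valid at the poles. Each of its terms is a linear differential operator applied to the $\tau$-function. The proof is a Deift-Zhou analysis in which the two spectral curves are matched exactly. It rests on estimates for the Hastings-McLeod solution that are uniform in both the variable and the parameter.
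\end{abstract}

\tableofcontents

\section{Introduction}

For $\nu\in\C$ and $\Re t>0$, let $w(z)=z^\nu e^{\frac t2(z+1/z)}$ with $|\arg z|<\pi$, and let $\Gamma$ be the Hankel loop running counterclockwise around $(-\infty,0]$. The Gross-Witten-Wadia model with a logarithmic term has the partition function
\begin{equation}\label{D}
D_{n,\nu}(t)=\frac1{n!}\int_{\Gamma^n}\prod_{j<k}(s_j-s_k)(s_j^{-1}-s_k^{-1})\prod_{k=1}^n\frac{w(s_k)\,ds_k}{2\pi is_k}
=\det\big(I_{j-k-\nu}(t)\big)_{j,k=0}^{n-1}.
\end{equation}
The associated monic polynomials are defined by
$\int_\Gamma\pi_n(s)\tilde\pi_m(1/s)w(s)\frac{ds}{2\pi is}=h_n\delta_{nm}$. Their determinantal formulas give
\begin{equation}\label{ratios}
h_n=D_{n+1,\nu}/D_{n,\nu},\qquad \pi_n(0)=(-1)^nD_{n,\nu+1}/D_{n,\nu}.
\end{equation}

The determinant is a $\tau$-function of the Painlev\'e III equation \cite{FW}, and it has a phase transition at $t=n$. For $\nu=0$, Baik, Deift and Johansson \cite{BDJ} described the transition by the Tracy-Widom distribution. Corrections to this limit were obtained by Forrester and Mays \cite{FM}, Bornemann \cite{Bo}, and Yao and Zhang \cite{YZ}; see also \cite{LMZ} for unitary ensembles. The observation that the corrections are linear in the derivatives of the limit law is due to Bornemann.

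For general $\nu$, Chen, Xu and Zhao \cite{CXZ} proved that
\begin{equation}\label{old}
\frac d{dt}\log D_{n,\nu}(t)=\frac t2+2^{2/3}n^{-1/3}H\big((2n)^{2/3}(t/n-1);\nu\big)+O(n^{-2/3}),
\end{equation}
with similar formulas for $h_n$ and $\pi_n(0)$. Here $H$ is the Hamiltonian of the Hastings-McLeod solution of
\begin{equation}\label{PII}
u''=2u^3+xu+\nu+\tfrac12 .
\end{equation}
In \eqref{old}, $\nu$ is fixed, $t=n+O(n^{1/3})$ is real, and the poles of $u$ are avoided. In \cite{CXZ2} the same authors treated fixed $t/n\neq1$. In particular, \cite[Theorem 1.2]{CXZ2} states that, for fixed $\nu\in\C$ and $T_0>1$,
\begin{equation}\label{onecut}
\log D_{n,\nu}(nT_0)=n^2\Big(T_0-\frac34-\frac{\log T_0}2\Big)-\frac{\log n}{12}+\Big(\frac{\nu^2}2-\frac18\Big)\log\Big(1-\frac1{T_0}\Big)+\zeta'(-1)+O\Big(\frac1n\Big).
\end{equation}
The Hastings-McLeod solution itself was studied for large half-integer values of the constant in \eqref{PII} by Schmidt and Buckingham \cite{SB}.

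In the present paper we remove the three restrictions on \eqref{old}. The pair $(t/n,\nu/n)$ may lie anywhere in a fixed neighborhood of $(1,0)$ in $\C^2$. We expand the determinant there to all orders, with a remainder that becomes exponentially small after a suitable truncation.

\subsection{Statement of results}

The function $H(x;\nu)$ is defined in Section \ref{s:model}. It is meromorphic in $x$, and its poles are simple with residue $1$. By \cite[Theorem 1.3]{CXZ},
$H=-x^2/8+(\nu^2-\frac14)/(2x)+O(x^{-5/2})$ as $x\to+\infty$. Hence there is a unique entire function $\tau(x)=\tau(x;\nu)$ with
\begin{equation}\label{tau}
\tau'/\tau=H,\qquad \tau(x;\nu)\sim2^{1/12}e^{\zeta'(-1)}x^{\nu^2/2-1/8}e^{-x^3/24},\quad x\to+\infty .
\end{equation}
Put
\[
\rho=\rho(x,\nu)=1+|x|^{1/2}+|\nu|^{1/3},
\]
and let $\bar H(x;\nu)$ be the area average of $H(\cdot\,;\nu)$ over the disc of radius $1/\rho$ about $x$. It is a continuous function of $x$. Our first result controls $H$ on all of $\C^2$.

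\begin{thm}\label{thm1}
Let $x,\nu\in\C$, and let $x_0$ be a pole of $H(\cdot\,;\nu)$ nearest to $x$. Then, with absolute constants,
\[
\bar H(x)=O(\rho^4),\qquad H(x)=\bar H(x)+\frac1{x-x_0}+O(\rho),\qquad H'(x)=-\frac1{(x-x_0)^2}+O(\rho^2).
\]
\end{thm}

In a full neighborhood of the critical point, the linear relation between $t$ and $x$ in \eqref{old} is replaced by a change of variables that also involves the size of the Hamiltonian. Give the variables $X,M,\Xi$ the weights $2,3,4$, and write $O_k$ for a series whose terms have weight at least $k$.

\begin{lem}\label{nf}
There are unique holomorphic germs $T(X,\Xi,M)$, $E(X,\Xi,M)$ and $Z(v;X,\Xi,M)$, reducing to $1$, $0$ and $v+O(v^3)$ at $X=\Xi=M=0$, such that
\begin{equation}\label{curves}
\Big[\Big(Z^2+\frac X2\Big)^2+2MZ+2\Xi\Big]\Big(\frac{dZ}{dv}\Big)^2
=\frac{(T\cosh2v-1)^2}4+MT\sinh2v+M^2+2E .
\end{equation}
They have real Taylor coefficients, $T$ and $E$ are even in $M$, and $Z$ is odd in $(v,M)$. Moreover,
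\begin{equation}\label{TE}
T=1+X+\tfrac3{10}X^2+\tfrac45\Xi+O_6,\qquad E=\Xi+\tfrac25(X\Xi-M^2)+O_8 .
\end{equation}
\end{lem}

For $x,\xi,\nu\in\C$ we set, throughout the paper,
\begin{equation}\label{scal}
N=2n,\quad \ve=N^{-1/3},\quad (X,\Xi,M)=(\ve^2x,\ve^4\xi,\ve^3\nu),\quad t_n=nT(X,\Xi,M).
\end{equation}

\begin{thm}\label{thm2}
There are a holomorphic germ $S(X,\Xi,M)=\frac25(\Xi^2-M^2X)+O_{10}$, given by \eqref{S}, and linear differential operators $\mathcal L_k$ in $x$, of order at most $2k$ and with coefficients in $\C[x,\xi,\nu^2]$, beginning with
\[
\mathcal L_0=1,\qquad \mathcal L_1=-\tfrac25(\partial_x-\xi)^2,
\]
such that the following holds. For every $K>0$ there are $\delta,c,C>0$, depending only on $K$, with these properties.
\begin{itemize}
\item[\rm(a)] If $x,\xi,\nu\in\C$ satisfy $\rho^3\le\delta n$ and $|\xi-\bar H(x;\nu)|\le K\rho$, then for every $m\ge1$
\begin{equation}\label{main}
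D_{n,\nu}(t_n)=N^{-\nu^2/3}\,e^{t_n^2/4+N^2S(X,\Xi,M)}\Big(\sum_{k=0}^{m-1}\ve^{2k}\mathcal L_k\tau(x;\nu)+\mathcal R_m\Big),
\end{equation}
\begin{equation}\label{err}
|\mathcal R_m|\le\Big(C\,\frac{\rho^3+m}n\Big)^{2m/3}\|\tau\|,\qquad \|\tau\|:=|\tau(x)|+\frac{|\tau'(x)-\xi\tau(x)|}\rho .
\end{equation}
In particular, $|\mathcal R_m|\le e^{-cn}\|\tau\|$ for $m=\lceil\delta n\rceil$.
\item[\rm(b)] Every $(t,\nu)\in\C^2$ with $1+|t-n|+|\nu|\le cn$ is covered by {\rm(a)}. More precisely, $t=t_n$ for some $x$ with $\xi=\bar H(x;\nu)$ and $\rho^3\le\delta n$, and
\[
\ve^2\rho^2\le C\Big(\Big|\frac tn-1\Big|+\Big(\frac{1+|\nu|}n\Big)^{2/3}\Big).
\]
\item[\rm(c)] If $\rho^3\le\delta n$, the distance from $x$ to the poles of $H$ is at least $1/(K\rho)$, and $\xi=H(x;\nu)$, then
\[
\frac d{dt}\log D_{n,\nu}(t)\Big|_{t=t_n}=\frac{t_n}2+\frac{N^2E(X,\Xi,M)}{t_n}+O\Big(\frac{\rho^3}n\Big).
\]
\end{itemize}
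\end{thm}

\begin{rem}
By Theorem \ref{thm1}, $\|\tau\|$ is comparable to $|\tau(x)|$ at distance at least $1/(K\rho)$ from the zeros of $\tau$. At such points \eqref{err} is a relative error. The first term of \eqref{main} alone is therefore an asymptotic formula whenever $t/n\to1$ and $\nu/n\to0$, at any rate and from any complex direction. We do not determine the largest admissible $c$, nor whether the series diverges.
\end{rem}

In the window of \eqref{old}, the theorem takes the following form.

\begin{cor}\label{cor1}
Fix $\nu\in\C$ and put $t=n(1+\ve^2y)$. Locally uniformly for $y\in\C$, there is a complete expansion in powers of $\ve^2$, beginning with
\begin{equation}\label{fixed}
N^{\nu^2/3}e^{-t^2/4}D_{n,\nu}(t)=\tau(y)-\ve^2\Big(\frac25\tau''(y)+\frac3{10}y^2\tau'(y)+\frac25\nu^2y\,\tau(y)\Big)+O(\ve^4).
\end{equation}
Locally uniformly away from the zeros of $\tau$, and with $H=H(y;\nu)$,
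\begin{gather*}
\frac d{dt}\log D_{n,\nu}=\frac t2+2\ve H-\frac1n\,\frac d{dy}\Big(\frac25(H^2+H')+\frac3{10}y^2H+\frac25\nu^2y\Big)+O(\ve^5),\\
\log h_n=-2\ve H+2\ve^2H'+O(\ve^3),\qquad
\pi_n(0)=(-1)^n\ve^{2\nu+1}\Big(\frac{\tau(y;\nu+1)}{\tau(y;\nu)}+O(\ve^2)\Big).
\end{gather*}
\end{cor}

For $\nu=0$, \eqref{fixed} is the first correction of \cite{Bo} after rescaling. Since \eqref{main} holds at the poles, it also locates the zeros of the determinant.

\begin{cor}\label{cor2}
There is an absolute constant $c>0$ with the following property. If $H=(x-x_0)^{-1}+\mu+O(x-x_0)$ at a pole $x_0$ with $\rho(x_0,\nu)^3\le cn$, then $D_{n,\nu}$ has a simple zero at
\[
t=nT(\ve^2x_0,\ve^4\mu,\ve^3\nu)+O\big(\rho(x_0,\nu)^3/n\big).
\]
Conversely, every zero with $1+|t-n|+|\nu|\le cn$ is simple and has this form for some pole $x_0$.
\end{cor}

Our Riemann-Hilbert (RH) problems are those of \cite{CXZ}. Lemma \ref{nf} is an instance of the versal deformation of a zero of a quadratic differential \cite{HM}. Relating two Painlev\'e transcendents by transforming their linear problems is in the spirit of Kawai and Takei \cite{KT}. The proof of Theorem \ref{thm1} uses a form of the rescaling method of Steinmetz \cite{St}.

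The paper is organized as follows. Section \ref{s:rh} recalls the two RH problems. Theorem \ref{thm1} is proved in Section \ref{s:est}. Section \ref{s:dz} contains the steepest descent analysis. Theorem \ref{thm2} is proved in Section \ref{s:proof} and its corollaries in Section \ref{s:cor}. The Appendix proves Lemma \ref{nf}.

\section{Riemann-Hilbert problems}\label{s:rh}

\subsection{Orthogonal polynomials and differential identity}

Write $w_n(z)=z^{-n}w(z)$.

\begin{rhp}
$Y(z)$ is analytic in $\C\setminus\Gamma$, satisfies $Y_+=Y_-\mat1{w_n}01$ on $\Gamma$, and
$Y=(I+Y_{-1}/z+O(z^{-2}))z^{n\sigma_3}$ as $z\to\infty$.
\end{rhp}

This problem is solvable exactly when $D_{n,\nu}(t)\ne0$. The first column of $Y$ has the entries $\pi_n(z)$ and $-h_{n-1}^{-1}z^{n-1}\tilde\pi_{n-1}(1/z)$, and the second column consists of their weighted Cauchy transforms. We have
\begin{equation}\label{id}
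\frac{D_{n+1,\nu}}{D_{n,\nu}}=Y_{12}(0),\quad \frac{D_{n-1,\nu}}{D_{n,\nu}}=-Y_{21}(0),\quad
\frac d{dt}\log D_{n,\nu}=-\frac12\big(Y_{-1}+Y(0)^{-1}Y'(0)\big)_{11}.
\end{equation}
Indeed, by \cite[Proposition 1]{CXZ} the logarithmic derivative is $-\frac12$ times the sum of the subleading coefficients of $\pi_n$ and $\tilde\pi_n$. Also $(Y(0)^{-1}Y(z))_{11}=z^n\tilde\pi_n(1/z)$, because this polynomial equals $1$ at $0$, and its Cauchy transform vanishes at $0$ and is $O(z^{-n})$ at infinity.

\subsection{The model problem for $\Psi$}\label{s:model}

Let $\Gamma_k=e^{k\pi i/3}\mathbb R^+$, $k=1,\dots,5$, be oriented away from the origin.

\begin{rhp}\label{rhPsi}
$\Psi(\zeta)=\Psi(\zeta;x,\nu)$ is analytic off the rays and bounded near $0$. It satisfies $\Psi_+=\Psi_-J_k$ on $\Gamma_k$, where
\begin{gather*}
J_1=\mat1{e^{-\pi i\nu}}01,\quad J_2=\mat10{-e^{\pi i\nu}}1,\quad
J_3=\mat{e^{-2\pi i\nu}}{2i\sin\pi\nu}0{e^{2\pi i\nu}},\\
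J_4=\mat10{e^{-\pi i\nu}}1,\quad J_5=\mat1{-e^{\pi i\nu}}01 .
\end{gather*}
As $\zeta\to\infty$ with $|\arg\zeta|<\pi$, we have $\Psi=(I+\Psi_1/\zeta+O(\zeta^{-2}))e^{(\zeta^3/3+x\zeta/2)\sigma_3}\zeta^{\nu\sigma_3}$.
\end{rhp}

Since $J_1\cdots J_5=I$, the restriction of $\Psi$ to each sector extends to an entire function. The solution is meromorphic in $x$, and as in \cite{CXZ} we put $H=-(\Psi_1)_{11}$. The Jimbo-Miwa Lax pair \cite[Chapter 5]{FIKN} reads
\begin{equation}\label{lax}
\Psi_\zeta=A\Psi,\quad A=\mat{\zeta^2+\frac x2+2H'}{a_1\zeta+a_2}{b_1\zeta+b_2}{-\zeta^2-\frac x2-2H'},\qquad
\Psi_x=\frac12\mat\zeta{a_1}{b_1}{-\zeta}\Psi .
\end{equation}
Its compatibility condition gives
\begin{equation}\label{lin}
a_1'=a_2,\quad a_2'=-(\tfrac x2+2H')a_1,\qquad b_1'=-b_2,\quad b_2'=(\tfrac x2+2H')b_1 .
\end{equation}
The expansion at infinity gives $a_1b_1=-4H'$ and $-\det A=(\zeta^2+x/2)^2+2\nu\zeta+2H$. Consequently
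\begin{equation}\label{inv}
a_1b_1=-4H',\quad a_1b_2=\nu+2H'',\quad a_2b_1=\nu-2H'',\quad a_2b_2=2H-2xH'-4H'^2,
\end{equation}
\begin{equation}\label{sigma}
H''^2=\tfrac14\nu^2+2HH'-2xH'^2-4H'^3,\qquad H'''=H-2xH'-6H'^2 .
\end{equation}
By \eqref{sigma}, the poles of $H$ are simple with residue $1$. By \eqref{lax} and \eqref{lin}, $\Psi$ exists at all other $x$. The solution of \eqref{PII} is $u=-a_2/a_1=(\nu-2H'')/(4H')$.

We call a polynomial \emph{reduced} if it has degree at most one in $H''$. By \eqref{sigma}, every differential polynomial in $H$ has a reduced form.

\begin{lem}\label{indep}
Let $2\nu\notin\mathbb Z$. A reduced polynomial in $x,H,H',H''$ that vanishes as a function of $x$ is zero.
\end{lem}

\begin{proof}
For such $\nu$, every solution $u$ of \eqref{PII} and its derivative are algebraically independent over $\C(x)$; see \cite{UW,GLS}. Both lie in $\C(x,H,H',H'')$, so $x,H,H'$ are algebraically independent. Finally $H''\notin\C(x,H,H')$, since the expression for $H''^2$ has degree one in $H$ and is not a square.
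\end{proof}

\section{Estimates for $\Psi$ uniform in $x$ and $\nu$}\label{s:est}

\subsection{A starting point on the positive axis}

\begin{lem}\label{base}
There is $C_0\ge1$ such that, for real $x\ge C_0(1+|\nu|^{1/3})^2$, some $\kappa_0>0$ satisfies
\[
\log\kappa_0=-\tfrac12\Re\nu\log x+O(x^{3/2}),\qquad \kappa_0^2a_j,\ \kappa_0^{-2}b_j=O(x^{j/2}),\quad j=1,2,
\]
with absolute constants. In particular $H=O(x^2)$, $H'=O(x)$ and $H''=O(x^{3/2})$.
\end{lem}

\begin{proof}
We put $\nu$ into the $g$-function of \cite[Section 4]{CXZ}. Let $\Lambda=x^{3/2}$ and $\theta=\nu/\Lambda$, so that $1/\Lambda$ and $\theta$ are small. Let $z_0$ be the small root of $z_0+2z_0^3=-\theta$, and put $z_\pm=-z_0\pm i\sqrt{1+2z_0^2}$. Off $[0,z_+]\cup[0,z_-]\cup\Gamma_3$, define $\tilde g$ by
\[
\tilde g'=(z-z_0)\sqrt{(z-z_+)(z-z_-)},\qquad \tilde g(z_+)=\pi i\theta/2 .
\]
Then $\tilde g=z^3/3+z/2+\theta\log z+l+O(1/z)$ with $l=O(1)$. The residue at infinity gives $\tilde g(z_-)=-\pi i\theta/2$.

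In the problem for $\Psi(x^{1/2}z)$, move $\Gamma_1,\Gamma_2$ so that they start at $z_+$, and $\Gamma_4,\Gamma_5$ so that they start at $z_-$. The segments $[0,z_+]$ and $[0,z_-]$ then carry the jumps $J_1J_2$ and $J_4J_5$. The function
\[
U(z)=(x^{-\nu/2}e^{\Lambda l})^{\sigma_3}\Psi(x^{1/2}z)e^{-\Lambda\tilde g(z)\sigma_3}
\]
tends to $I$ at infinity. Its jumps on the two segments are
\[
\mat01{-1}{e^{\Lambda(\tilde g_+-\tilde g_-)}}\qquad\text{and}\qquad\mat{e^{\Lambda(\tilde g_--\tilde g_+)}}{-1}10 .
\]
On the four moved rays the jumps are unipotent. Up to sign, their off-diagonal entries are $e^{2\Lambda(\tilde g-\tilde g(z_\pm))}$ on $\Gamma_1,\Gamma_5$ and $e^{-2\Lambda(\tilde g-\tilde g(z_\pm))}$ on $\Gamma_2,\Gamma_4$. On $\Gamma_3$ the jump is $I+O(e^{C|\nu|+2\Lambda\Re\tilde g})$.

For $\theta=0$ we have $\tilde g=\frac13(z^2+1)^{3/2}$, and we take the steepest descent curves as contours. All the exponentials above are then exponentially small outside fixed discs about $\pm i$. This remains true uniformly for small complex $\theta$. Inside the discs, the jumps expressed through $\tilde g-\tilde g(z_\pm)$ do not depend on $\nu$. They are solved by the Airy parametrices of \cite[Section 4]{CXZ} for $\nu=0$, in the conformal variables $(\tilde g-\tilde g(z_\pm))^{2/3}$. Outside we use the usual parametrix built from $((z-z_+)/(z-z_-))^{1/4}$. The matching error is $O(1/\Lambda)$ uniformly in $\theta$.

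Hence $U$, $U^{-1}$ and $U'$ are uniformly bounded on a fixed disc about $z=2$, and there $U'U^{-1}+\Lambda\tilde g'U\sigma_3U^{-1}=O(\Lambda)$. This matrix is the polynomial $x^{1/2}A(x^{1/2}z)$ conjugated by $(x^{-\nu/2}e^{\Lambda l})^{\sigma_3}$. The lemma follows with $\kappa_0=|x^{-\nu/2}e^{\Lambda l}|$, using \eqref{inv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix $(x,\nu)$. Put $y_0=C_0\rho^2$ and $L=B\rho$, where $B$ is a large absolute constant. Call a point $y$ \emph{good} if
\[
|y|\le3y_0,\qquad |H'(y)|\le L^2,\qquad |H(y)|\le L^4/B .
\]
For a good point put $f(s)=\tau(y+s/L)e^{-sH(y)/L}/\tau(y)$ and $\vartheta=f'/f$. By \eqref{sigma},
\begin{gather*}
\vartheta'''=-6\vartheta'^2-2(yL^{-2}+sL^{-3})\vartheta'+L^{-3}\vartheta+L^{-4}H(y),\\
\vartheta(0)=0,\qquad|\vartheta'(0)|\le1,\qquad\vartheta''(0)^2=-4\vartheta'(0)^3+O(1/B).
\end{gather*}
Take any sequence of such data with $B\to\infty$, and pass to a subsequence on which the initial values converge. The limit problem is solved by $f_\alpha'/f_\alpha$, where $f_\alpha(s)=(1-\alpha s)e^{\alpha s}$ and $|\alpha|\le1$. By continuous dependence, $f\to f_\alpha$ locally uniformly off $1/\alpha$. By the maximum principle, the convergence is locally uniform in $\C$. So for all large $B$, every good point has the following two properties.
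\begin{itemize}
\item[(i)] For $|s|\le11$ we have $f(s)=(1-s/s_0)e^{k(s)}$, where $k$ is holomorphic, $k=O(1)$, and $\frac12\le|s_0|\le\infty$.
\item[(ii)] For each $|s_1|\le5$ there is $s_2$ with $|s_2-s_1|\le2$ and $|\vartheta'(s_2)|\le1$, which is joined to $0$ by a path of length at most $12$ on which $|\vartheta'|\le2$.
\end{itemize}
For (ii), note that $(\log f_\alpha)''=-(s-1/\alpha)^{-2}$. Choose $s_2$ at distance at least $2$ from $1/\alpha$, and go around the unit disc about $1/\alpha$.

Divide the segment $[y_0,x]$ into $O(\rho^2L)$ pieces of length at most $3/L$. Starting from the good point $y_0$, use (ii) to move successively to within $2/L$ of each division point. Each step changes $H$ by at most $24L$. Thus at every point reached we have
\[
|H|\le C(\rho^4+\rho^2L^2)\le2CL^4/B^2,
\]
with $C$ independent of $B$. For large $B$ all these points are good, and the process continues to the end. Fix such a $B$. We have found a good point $y_*$ with $|y_*-x|\le2/L$, joined to $y_0$ by a path of length $O(\rho^2)$ on which $H'=O(\rho^2)$.

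The disc $|y-x|\le1/\rho$ is covered by boundedly many discs of radius $10/L$ whose centers are good and are reached from $y_*$ in boundedly many steps. On each of them (i) gives
\begin{equation}\label{loc}
\vartheta=(s-s_0)^{-1}+O(1),\qquad\vartheta'=-(s-s_0)^{-2}+O(1).
\end{equation}
Averaging, we get $\bar H(x)=H(y_*)+O(\rho)=O(\rho^4)$. The other two estimates of Theorem \ref{thm1} are \eqref{loc} for the center $y_*$. \qed

\medskip
We call $(x,\xi,\nu)$ \emph{$K$-regular} if $|H(x)-\xi|\le K\rho$ and $|H'(x)|\le K\rho^2$. From now on constants may depend on $K$. By Theorem \ref{thm1} and \eqref{sigma}, a $K$-regular triple has $H,\xi=O(\rho^4)$ and $H''=O(\rho^3)$.

\begin{pro}\label{apriori}
{\rm(1)} If $|\xi-\bar H(x)|\le K\rho$, there is a circle about $x$, of radius at most $1/\rho$, on which $(y,\xi,\nu)$ is $C$-regular and $|\tau(y)e^{-\xi(y-x)}|\le C\|\tau\|$.

{\rm(2)} If $(x,\xi,\nu)$ is $K$-regular, there is $\kappa>0$ with
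\begin{equation}\label{kappa}
\log\kappa=-\Re\nu\log\rho+O(\rho^3),\qquad \kappa^2a_j,\ \kappa^{-2}b_j=O(\rho^j),\quad j=1,2 .
\end{equation}
\end{pro}

\begin{proof}
(1) Use (i) at $y_*$. In the variable $s$, one of the circles of radius $1$ and $3$ about the point corresponding to $x$ stays at distance at least $1$ from $s_0$. Moreover $|f|\le C$ and $|f|+|f'|\ge1/C$ for $|s|\le10$.

(2) By \eqref{loc}, the path from $y_0$ to $y_*$ can be continued to $x$ with $H'=O(\rho^2)$ along it. Put
\[
\alpha=\kappa_0^2\big(|a_1|/\rho+|a_2|/\rho^2\big),\qquad\beta=\kappa_0^{-2}\big(|b_1|/\rho+|b_2|/\rho^2\big),
\]
with $\kappa_0$ given by Lemma \ref{base} at $y_0$. Gronwall's inequality for \eqref{lin} gives $\alpha,\beta\le e^{C\rho^3}$ at $x$, and \eqref{inv} gives $\alpha\beta=O(1)$. Take $\kappa^2=\kappa_0^2/\alpha$ if $\alpha>1$, and $\kappa^2=\kappa_0^2\max(1,\beta)$ otherwise.
\end{proof}

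\section{Asymptotics of the Riemann-Hilbert problem for $Y$}\label{s:dz}

In this section $(x,\xi,\nu)$ is $K$-regular, $\rho^3\le\delta n$ with $\delta$ small, and
\[
t=t_n+\sigma,\qquad|\sigma|\le2 .
\]
The shift $\sigma$ will let us pass from $n$ to $n\pm1$.

\subsection{Symbols}

Put $\hbar=1/N=\ve^3$, $\eta=H-\xi$, and
\[
\mathbf w=(x,\xi,\nu,\eta,H',H''),\qquad
\mathbf z=(X,\Xi,M,\hat\eta,p,q)=(\ve^2x,\ve^4\xi,\ve^3\nu,\ve\eta,\ve^2H',\ve^3H'').
\]
The components of both vectors have the weights $2,4,3,1,2,3$, and $\hbar$ has weight $3$. A component of $\mathbf z$ of weight $k$ is $O((\ve\rho)^k)$, and so is small.

A \emph{symbol} (a classical analytic symbol, as in \cite{Sj}) is a formal series $f=\sum_jf_j\hbar^j$ whose coefficients are holomorphic on a fixed polydisc about $0$ and satisfy $\|f_j\|\le C^{j+1}j!$. The values may lie in a Banach space. Put $f^{[m]}=\sum_{j<m}f_j\hbar^j$. For a quantity $\mathsf f$ depending on $n,x,\xi,\nu$, we write $\mathsf f\simeq f$ if
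\[
\|\mathsf f-f^{[m]}\|\le C^{m+1}m!\,\hbar^m\qquad\text{for all }m\ge0,
\]
uniformly in the range considered. For example, $O(e^{-cn})\simeq0$.

Symbols and the relation $\simeq$ are preserved by holomorphic maps, after shrinking the polydisc. To see this, note that $f^{[m]}$ is uniformly close to $f_0$ for complex $|\hbar|\le c/m$, apply the map there, and use Cauchy's inequalities.

By \eqref{sigma},
\begin{equation}\label{rel}
q^2=\tfrac14M^2+2p(\Xi+\hbar\hat\eta)-2Xp^2-4p^3 .
\end{equation}
We always use this relation to reduce symbols in $\mathbf z$ to degree at most one in $q$. A monomial $\mathbf z^\alpha\hbar^j$ of weight $k$ equals $\ve^k\mathbf w^\alpha$. So a symbol yields an expansion in powers of $\ve$ at each fixed triple with $\tau(x)\ne0$. By Lemma \ref{indep}, these expansions determine the symbol.

\subsection{Transformation to constant jumps: $Y\to\Phi$}

Put $z=-e^{-2v}$ with $|\Im v|\le\pi/2$. The critical point $z=-1$ becomes $v=0$, and $z=0,\infty$ correspond to $\Re v=+\infty,-\infty$.

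Let $Y^{\rm in}$ and $Y^{\rm out}$ be the analytic continuations of $Y$ from the inside and the outside of $\Gamma$. The first is entire. On $\C\setminus(-\infty,0]$ we have $Y^{\rm in}w_n^{\sigma_3/2}=Y^{\rm out}w_n^{\sigma_3/2}\mat1101$. For $\pm\Im v>0$, define
\begin{equation}\label{Phi}
\Phi(v)=(\pm i)^n\,Y^{\rm out}w_n^{\sigma_3/2}\,Q\,e^{\pm\pi i\nu\sigma_3/2},\qquad
Q=\mat1{-1}10,\ \mat1011,\ I,
\end{equation}
where the three values of $Q$ are used for $|\arg v|$ in $(0,\frac\pi3)$, $(\frac\pi3,\frac{2\pi}3)$ and $(\frac{2\pi}3,\pi)$, respectively. This combines the transformations of \cite[Section 3]{CXZ}, and it is invertible.

Since $Y^{\rm in}$ is entire, $\Phi$ has no jump for $v>0$. Direct multiplication gives the jumps $J_k$ on $\Gamma_k$ for $k\ne3$. The relation $J_1\cdots J_5=I$ then gives the jump $J_3$ on $\Gamma_3$. On the edges of the strip,
\begin{equation}\label{per}
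\Phi(v+\pi i/2)=\Phi(v-\pi i/2)\,e^{\pi i(\nu-n)\sigma_3},\qquad v\in\mathbb R .
\end{equation}

\subsection{Global parametrix}

Fix a small disc $\mathcal U=\{|v|<r\}$ such that $|Z(v)|>r/2$ and $|\arg(Z(v)/v)|<\pi/24$ on $\partial\mathcal U$ for small parameters. For $|Z|\ge r/4$, define $g$ by
\[
g'^2=(Z^2+X/2)^2+2MZ+2\Xi,\qquad g=Z^3/3+XZ/2+M\log Z+O(1/Z).
\]
On $\partial\mathcal U$ put $\phi(v)=g(Z(v))$. Then $\phi'^2$ is the right side of \eqref{curves}, whose ratio to $\sinh^4v$ is close to $1$ in the strip outside $\mathcal U$. So $\phi$ continues to the strip outside $\mathcal U\cup\Gamma_3$. Its value above $\Gamma_3$ exceeds its value below by $2\pi iM$. As $\Re v\to\pm\infty$,
\begin{equation}\label{phi}
\phi=\frac T4\sinh2v-\Big(\frac12\mp M\Big)v+\ell_\pm\mp\frac{2E\pm M}T\,e^{\mp2v}+O(e^{\mp4v}),
\end{equation}
where $\pi iM\operatorname{sgn}\Im v$ is to be added at $-\infty$.

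Put $\ell=\ell_+-\ell_-$. This is a holomorphic function of $(X,\Xi,M)$. It is even in $M$, by the symmetry $(v,M)\to(-v,-M)$. It vanishes when $E=M=0$, since then $\phi'=\frac12(T\cosh2v-1)$. Hence $\ell=O_4$.

The global parametrix is $e^{\chi\sigma_3}$, where
\[
\chi=N\phi+\gamma+\tfrac\sigma2\sinh2v,\qquad\gamma=\log\kappa-\nu\log\ve .
\]
By \eqref{phi} it satisfies \eqref{per}. By \eqref{kappa}, $\Re\gamma=-\Re\nu\log(\ve\rho)+O(\rho^3)$. So $|\Re\gamma|/N$ is small when $\delta$ is small.

For zero parameters, $\phi$ equals $\phi_0=\frac14\sinh2v-\frac v2$. On $\Gamma_1$ and $\Gamma_5$ we have, with $\theta=2\Re v\in(0,\pi/\sqrt3\,]$,
\[
4\Re\phi_0=\sinh\theta\cos(\sqrt3\,\theta)-\theta<0 .
\]
This is clear when the cosine is not positive. Otherwise use $\sinh\theta\le\theta e^{\theta^2/6}$ and $\cos(\sqrt3\,\theta)\le e^{-3\theta^2/2}$. By symmetry $\Re\phi_0>0$ on $\Gamma_2,\Gamma_4$, and clearly $\phi_0<0$ on $\Gamma_3$. Also $|\phi-\phi_0|$ is at most a small multiple of $\cosh(2\Re v)$. Therefore
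\begin{equation}\label{rays}
e^{\chi_-\sigma_3}J_ke^{-\chi_+\sigma_3}=I+O\big(e^{-cN\cosh(2\Re v)}\big)\qquad\text{on }\Gamma_k\setminus\mathcal U .
\end{equation}

\subsection{Local parametrix}

In each sector of $\mathcal U$, put
\[
P(v)=e^{\frac\sigma2\sinh(2v)\sigma_3}\kappa^{\sigma_3}\Psi(Z(v)/\ve),
\]
using the entire continuation of $\Psi$ from the corresponding sector. Then $P$ has the same jumps as $\Phi$ in $\mathcal U$.

The function $\kappa^{\sigma_3}\Psi(Z/\ve)$ solves the system $\hbar\,\partial_Z=\hat A$, where $\hat A=\ve^2\kappa^{\sigma_3}A\kappa^{-\sigma_3}$. The entries of $\hat A$ are polynomials in $Z$, $X$ and the small quantities
\[
\hat a_j=\ve^j\kappa^2a_j,\qquad\hat b_j=\ve^j\kappa^{-2}b_j .
\]
For the moment we regard $X,\hat\eta,\hat a_j,\hat b_j$ as independent variables. By \eqref{inv}, $M$ and $\ve^4H=\Xi+\hbar\hat\eta$ are polynomials in them. Let $g_0$ be $g$ with $\Xi$ replaced by $\Xi+\hbar\hat\eta$, so that $g_0'^2=-\det\hat A$.

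\begin{lem}\label{wkb}
The equation $\hbar G'=\hat AG-g_0'G\sigma_3$ has a unique formal solution $G=\sum G_j\hbar^j$ that is holomorphic for $r/4\le|Z|\le\infty$ and has $G(\infty)=I$. It is a symbol, $\det G=1$, and
\[
\kappa^{\sigma_3}\Psi(Z/\ve)e^{-(Ng_0+\gamma)\sigma_3}\simeq G(Z)
\]
for $|Z|\ge r/2$ in each sector $k\pi/3<\arg Z<(k+1)\pi/3$, widened by $\pi/24$ on both sides.
\end{lem}

\begin{proof}
Consider the Riccati equation $\hbar\omega'=\hat A_{21}-2\hat A_{11}\omega-\hat A_{12}\omega^2$. Solving for the small root writes it as $\omega=\Omega(1/Z,\hbar\omega')$ with $\Omega$ holomorphic. Iterate this $m+1$ times, starting from $0$, on discs in the variable $1/Z$ that shrink by $c/m$ at each step. For $|\hbar|\le c'/m$ the iterates stay bounded, and the last one agrees with the formal solution through order $\hbar^m$. Cauchy's inequality shows that $\omega$ is a symbol.

For $y=\hat A_{11}+\hat A_{12}\omega$ we have $y^2=g_0'^2-\hbar\hat A_{12}\omega'$. So the first column of $G$ is the symbol
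\[
\binom1\omega\exp\Big(-\int_\infty^Z\frac{\hat A_{12}\,\omega'}{y+g_0'}\,dZ\Big).
\]
The second column is constructed in the same way. Two formal solutions differ by a constant diagonal factor, and $\det G$ is constant. This gives uniqueness and $\det G=1$.

Now take $m=\lfloor cN\rfloor$ with $c$ small, so that $G^{[m]}\simeq G$. Put
$W=(G^{[m]})^{-1}\kappa^{\sigma_3}\Psi e^{-(Ng_0+\gamma)\sigma_3}$. Then $W\to I$ at infinity in the original sector, and
\[
W'=Ng_0'[\sigma_3,W]-\hbar^{m-1}(G^{[m]})^{-1}G_{m-1}'W .
\]
The last coefficient is $O(e^{-c'N}|Z|^{-2})$.

In the $Z^3$-plane the widened sector is the upper or lower half-plane, widened by $\pi/8$ on each side. From a point of it, draw the two half-lines into that half-plane at angle $\pi/4$ to the horizontal. On them $|Z|$ stays above half its initial value, since $\sin(\pi/8)>1/8$. As $g_0'/Z^2$ is close to $1$, $\Re g_0$ decreases along one half-line and increases along the other. Integrate the first column of $W$ from infinity along the former, and the second column along the latter. The exponential kernels have modulus at most $1$, so Gronwall's inequality gives $W=I+O(e^{-c'N})$.
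\end{proof}

The function $N(g_0-g)$ is holomorphic in all variables, including $\hbar$, and it vanishes for $\hat\eta=0$. So on $\partial\mathcal U$ we have the matching condition
\begin{equation}\label{J}
Pe^{-\chi\sigma_3}\simeq J:=e^{\frac\sigma2\sinh(2v)\sigma_3}\big(Ge^{N(g_0-g)\sigma_3}\big)(Z(v))\,e^{-\frac\sigma2\sinh(2v)\sigma_3}.
\end{equation}
The symbol $J$ equals $I$ when $X,\hat\eta,\hat a_j,\hat b_j$ vanish.

\subsection{Final transformation $\Phi\to R$ and error estimate}

Put $R=\Phi e^{-\chi\sigma_3}$ outside $\mathcal U$ and $R=\Phi P^{-1}$ inside. By \eqref{per}, $R$ is a function of $z$. Its jumps are \eqref{rays} and \eqref{J}, and they are close to $I$ for small $\delta$. Hence the problem for $R$ is solved by a Neumann series. It follows that $Y$ exists and $D_{n,\nu}(t)\ne0$.

\begin{pro}\label{rh}
We have
\begin{equation}\label{rhout}
\frac{D_{n\pm1,\nu}(t)}{D_{n,\nu}(t)}=e^{\pm N\ell+\psi^\pm(\sigma)},\qquad
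\frac d{dt}\log D_{n,\nu}(t)=\frac t2+\frac{2NE}T+\psi(\sigma).
\end{equation}
Here $\psi^\pm$ and $\psi$ are represented, in the sense of $\simeq$, by symbols in $\mathbf z$ that are holomorphic in $\sigma$, even in $M$, and without terms of weight $0$. The part of weight $1$ of $\psi$ is $2\hat\eta$. The formal substitution $(\ve,\sigma)\to(-\ve,-\sigma)$ interchanges $\psi^+$ and $\psi^-$, and changes the sign of $\psi$.
\end{pro}

\begin{proof}
Write $R=R^\pm(I+R_1^\pm e^{\mp2v}+\cdots)$ as $\Re v\to\pm\infty$, and put $\beta_\pm=t/2+N(2E\pm M)/T$. By \eqref{Phi} and \eqref{phi}, we have at $+\infty$ and $-\infty$, respectively,
\begin{align*}
R&=i^nY^{\rm in}\mat0{-1}10\exp\big[(\tfrac{\pi in}2-N\ell_+-\gamma+\beta_+e^{-2v}+O(e^{-4v}))\sigma_3\big],\\
R&=i^nY^{\rm out}z^{-n\sigma_3}\exp\big[(\tfrac{\pi in}2-N\ell_--\gamma-\beta_-e^{2v}+O(e^{4v}))\sigma_3\big].
\end{align*}
So \eqref{id} becomes \eqref{rhout} with
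\[
\psi^\pm=\log\big((R^\mp)^{-1}R^\pm\big)_{11},\qquad\psi=\tfrac12(R_1^--R_1^+)_{11}.
\]

These quantities do not change if $R$ is multiplied on the left by a constant. Dropping the jumps \eqref{rays} changes them by $O(e^{-cN})$. After that, they are holomorphic functions of the jump in $L^\infty(\partial\mathcal U)$. They are therefore represented by symbols in $X,\hat\eta,\hat a_j,\hat b_j$, which vanish at the origin. The symbols are invariant under diagonal conjugation of $\hat A$. Thus they are series in $X$, $\hat\eta$ and the products $\hat a_i\hat b_j$, and \eqref{inv} turns them into symbols in $\mathbf z$.

The symmetries follow from uniqueness in Lemmas \ref{nf} and \ref{wkb}. The substitution $(\ve,\sigma)\to(-\ve,-\sigma)$ changes the signs of $\hbar,\hat\eta,\hat a_1,\hat b_1,\sigma$. It replaces $J(v)$ by $J(-v)$, and so interchanges the two ends of the strip. The substitution $(\hat a_1,\hat a_2,\hat b_1,\hat b_2)\to(\hat b_1,-\hat b_2,\hat a_1,-\hat a_2)$ changes the sign of $M$ and fixes the rest of $\mathbf z$. It replaces $J(v)$ by $\sigma_1J(-v)\sigma_1$. This leaves $\psi^\pm$ and $\psi$ unchanged, because $\det R$ is constant.

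Finally, set all variables except $\hat\eta$ to zero. Then $J=e^{-\hat\eta\sigma_3/Z(v)}$. Outside $\mathcal U$ we get $R=e^{-\hat\eta\coth(v)\sigma_3}$ up to a constant factor, and so $\psi=2\hat\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:proof}

Part (c) follows from \eqref{rhout} with $\sigma=0$. Indeed, the triple is regular by Theorem \ref{thm1}, $\hat\eta=0$, and $\psi(0)$ contains only odd weights.

For part (a), put $\mathcal D_n=e^{-t_n^2/4}D_{n,\nu}(t_n)$. We first treat $K$-regular triples. Regularity does not involve $n$, and the condition $\rho^3\le\delta n$ persists as $n$ grows. So we can sum in $n$ up to infinity with the triple fixed.

\subsection{Summation in $n$}

The numbers $\sigma_\pm=t_{n\pm1}-t_n$ are holomorphic functions of $X,\Xi,M,\hbar$, and
\[
\sigma_\pm=\pm\big(T-\tfrac13\mathcal ET\big)+O(\hbar),\qquad\mathcal E=2X\partial_X+4\Xi\partial_\Xi+3M\partial_M .
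\]
By Proposition \ref{rh}, a logarithm of $\mathcal D_{n\pm1}/\mathcal D_n$ is
\begin{equation}\label{inc}
\Delta_n^\pm=\pm N\ell+\frac{2NE}T\sigma_\pm+\psi^\pm(\sigma_\pm)+\int_0^{\sigma_\pm}\psi(\sigma)\,d\sigma .
\end{equation}
Thus $\hbar\Delta_n^\pm\simeq f^\pm$, where the symbols $f^\pm$ are even in $M$ and contain only weights at least $4$. The substitution $\ve\to-\ve$ sends $\sigma_+$ to $-\sigma_-$, so it interchanges $Nf^+$ and $Nf^-$.

A monomial $\mathbf z^\alpha\hbar^j$ of weight $k$ in $f^+$ contributes $\mathbf w^\alpha N^{1-k/3}$ to $\Delta_n^+$. Its formal sum over $n$ is the Euler-Maclaurin series
\[
\mathbf w^\alpha\sum_{l\ge0}\frac{\mathsf B_l}{l!}(2\partial_N)^{l-1}N^{1-k/3},
\]
where $\mathsf B_l$ are the Bernoulli numbers. For $k=6$ the term $l=0$ is $\frac12\mathbf w^\alpha\log N$. Every other term is $N^2\mathbf z^\alpha\hbar^{j+l}$ times a number of modulus at most $C^{k+l}l!$. Hence the formal sum of $Nf^+$ is $N^2F+\lambda_1\log N$. Here $\lambda_1$ is a polynomial in $\mathbf w$, and $F$ is a symbol that is even in $M$ and has no terms of weight $6$ or of weight less than $4$.

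Let $m\ge3$. The increment of $N^2F^{[m]}+\lambda_1\log N$ from $n$ to $n+1$, multiplied by $\hbar$, is holomorphic in $(\mathbf z,\hbar)$. It is $O(m)$ for $|\hbar|\le c/m$, and it agrees with $f^+$ modulo $\hbar^m$. By Cauchy's inequalities it differs from $\hbar\Delta_n^+$ by at most $C^mm!\,\hbar^m$. Summing from $n$ to infinity gives
\begin{equation}\label{sum}
\big|\log\mathcal D_n-N^2F^{[m]}-\lambda_1\log N-\lambda_0\big|\le C^mm!\,\hbar^{m-2},\qquad m\ge3,
\end{equation}
for a suitable branch of the logarithm. Here $\lambda_0=\lambda_0(x,\xi,\nu)$ does not depend on $n$ or $m$.

The symbol $F$ contains only even weights. Indeed, at a fixed triple $\Delta_n^\pm\to0$, so $\Delta_{n+1}^-=-\Delta_n^+$ for large $n$. Hence the backward increment of the formal sum is $Nf^-$. The substitution $\ve\to-\ve$ interchanges forward and backward shifts, and it interchanges $Nf^+$ and $Nf^-$. So the odd part of $N^2F$ has zero increment. Looking at its lowest power of $\ve$ shows that it vanishes.

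\subsection{The exponent}

For fixed $\nu$, \eqref{rhout} gives
\begin{equation}\label{dlog}
d\log\mathcal D_n=\Big(\frac{N^2E}T+\frac N2\psi(0)\Big)\big(\ve^2T_X\,dx+\ve^4T_\Xi\,d\xi\big).
\end{equation}
At a fixed triple this tends to $H\,dx$. The expansion \eqref{sum} is locally uniform in $(x,\xi)$ where $\tau\ne0$, so it can be differentiated. Comparing the terms in $\log N$ and in $\ve^0$, we find
\[
\lambda_1=\lambda_1(\nu),\qquad e^{\lambda_0}=c_0(\nu)\,\tau(x;\nu).
\]
On functions of $\mathbf z$ we have, by \eqref{sigma},
\[
\ve\frac d{dx}=V+\hbar(\partial_X+\hat\eta\,\partial_q),\qquad\frac1\ve\frac d{d\xi}=\hbar\partial_\Xi-\partial_{\hat\eta},
\]
where $V=p\,\partial_{\hat\eta}+q\,\partial_p+(\Xi-2Xp-6p^2)\partial_q$. The remaining terms of \eqref{dlog} therefore give two identities of reduced symbols:
\begin{align}
(\hbar\partial_\Xi-\partial_{\hat\eta})F&=\hbar ET_\Xi/T+\tfrac12\hbar^2T_\Xi\,\psi(0),\label{Fxi}\\
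\big(V+\hbar(\partial_X+\hat\eta\,\partial_q)\big)F&=\hbar(ET_X/T-\Xi)+O(\hbar^2).\label{Fx}
\end{align}

We need an elementary fact. Modulo \eqref{rel} at $\hbar=0$,
\[
V\hat\eta=p,\qquad Vp^j=jp^{j-1}q,\qquad V(p^jq)=-(4j+6)p^{j+2}+\text{lower powers of }p .
\]
Let $f=\alpha\hat\eta+f_1(p)+qf_2(p)$, with $\alpha$ and the coefficients of the polynomials $f_1,f_2$ in $\C[X,\Xi,M]$. If $Vf\in\C[X,\Xi,M]$, it follows that $f\in\C[X,\Xi,M]$.

Apply this weight by weight to $F=\sum F_j\hbar^j$. At order $\hbar^0$, \eqref{Fxi} and \eqref{Fx} say that $\partial_{\hat\eta}F_0=VF_0=0$. So $F_0=S(X,\Xi,M)$. At order $\hbar$, they say that
\[
\partial_{\hat\eta}F_1=S_\Xi-ET_\Xi/T,\qquad VF_1=ET_X/T-\Xi-S_X .
\]
So $F_1$ also depends only on $X,\Xi,M$. It has odd weights and is even in $M$, hence $F_1=0$. Thus, at fixed $M$,
\[
dS=E\,d\log T-\Xi\,dX .
\]
With \eqref{TE}, this gives $S=\frac25(\Xi^2-M^2X)+O_{10}$. The terms $l=0$ of the Euler-Maclaurin series determine $S$ completely. If $[\,\cdot\,]_k$ denotes the part of weight $k$, then
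\begin{equation}\label{S}
S=\sum_{k\ge8}\frac1{6-k}\Big[\tfrac32\ell+3E-E\,\mathcal E\log T\Big]_k .
\end{equation}
We can now write \eqref{sum} as
\begin{equation}\label{nonlin}
\mathcal D_n=c_0(\nu)N^{\lambda_1(\nu)}e^{N^2S}\tau(x)\,e^{\tilde{\mathsf F}},\qquad
\tilde{\mathsf F}\simeq\tilde F:=\sum_{j\ge0}F_{j+2}\hbar^j,
\end{equation}
where $\tilde F$ contains only even weights, all at least $2$.

\subsection{The constant}

The range of \eqref{nonlin} overlaps that of \eqref{onecut}. Fix $\nu$ and a small $X>0$, and put $x=X/\ve^2$ and
\[
T_0=T(X,-X^2/8,0)=1+X+X^2/5+O(X^3).
\]
Since $T_\Xi(0)=4/5$, we can choose $\Xi=-X^2/8+O(M^2)$ with $T(X,\Xi,M)=T_0$. The triple is regular, by Lemma \ref{base} and the behavior of $H$ at $+\infty$. We have $\tilde{\mathsf F}=O(X)$ and
\[
N^2S=N^2S(X,-X^2/8,0)+\nu^2O(X)+o(1).
\]
Insert \eqref{tau} in \eqref{nonlin} and compare with \eqref{onecut} as $n\to\infty$. The terms of order $n^2$ must agree. The terms in $\log n$ then give $\lambda_1=-\nu^2/3$. What remains is
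\begin{equation}\label{cmp}
c_0(\nu)\,e^{\tilde{\mathsf F}+\nu^2O(X)}=\Big(\frac{1-1/T_0}X\Big)^{\nu^2/2-1/8}+o(1).
\end{equation}
Letting $X\to0$ gives $c_0(\nu)=1$.

\subsection{The remainder, and passage through the poles}

Write the symbol $e^{\tilde F}=\sum_je_j(\mathbf z)\hbar^j$ as $\sum_k\ve^{2k}P_k(\mathbf w)$. Each $P_k$ is a reduced polynomial of weight at most $2k$, even in $\nu$, and $P_0=1$.

Let $m\ge1$ and $m'=\lceil2m/3\rceil$. Truncating the series in $\hbar$ after $m'$ terms costs at most $C^{m'+1}m'!\,\hbar^{m'}\le(C'm\hbar)^{2m/3}$. For $j<m'$, the terms of $e_j\hbar^j$ of weight at least $2m$ add up to at most
\[
C^{j+1}j!\,\hbar^j(C\ve\rho)^{2m-3j}\le C'^{\,m}\ve^{2m}(\rho^3+m)^{2m/3}.
\]
So for $K$-regular triples,
\begin{equation}\label{regest}
\Big|N^{\nu^2/3}e^{-N^2S}\mathcal D_n-\sum_{k<m}\ve^{2k}P_k\tau\Big|\le\Big(C\,\frac{\rho^3+m}n\Big)^{2m/3}|\tau(x)| .
\end{equation}

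Fix $\xi$, $\nu$ and a circle that avoids the zeros of $\tau$. The points of the circle are $K$-regular for some $K$, and the first term in \eqref{regest} is holomorphic inside it for large $n$. Letting $n\to\infty$ and using induction on $k$, we see that $P_k\tau$ is entire in $x$.

Now assume only that $|\xi-\bar H(x)|\le K\rho$. Apply \eqref{regest} at the points $y$ of the circle in Proposition \ref{apriori}(1), and multiply by $e^{-\xi(y-x)}$. The maximum principle gives \eqref{main} and \eqref{err}, with $P_k\tau$ in place of $\mathcal L_k\tau$. After decreasing $\delta$, the choice $m=\lceil\delta n\rceil$ gives the exponential bound.

\subsection{Linearity of the coefficients}

\begin{lem}\label{linear}
Let $f$ be a reduced polynomial in $x,\nu,H,H',H''$ such that $f\tau$ is entire for every $\nu$. Then $f\tau=\sum_jc_j(x,\nu)\tau^{(j)}$ with polynomials $c_j$.
\end{lem}

\begin{proof}
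In this proof give $H$ the weight $4$. By \eqref{sigma}, differentiation raises the weight by at most one. Hence $\tau^{(j)}/\tau$ is $H^j$ plus terms of lower weight.

At a zero $x_0$ of $\tau$, write $H=1/s+\mu+\sum_{k\ge1}\mu_ks^k$ with $s=x-x_0$. The coefficient of $s^{k-5}$ in the first equation of \eqref{sigma} expresses $4k(k+2)\mu_k$ through earlier coefficients. Give $x_0,\nu,\mu,s$ the weights $2,3,4,-1$. By induction, $\mu_k$ is a universal polynomial in $x_0,\nu,\mu$ of weight at most $k+1$. The Laurent coefficients of $f$ are thus polynomials in $x_0,\nu,\mu$. Those of $s^{-j}$, $j\ge2$, vanish at all zeros of $\tau$.

We claim that a polynomial $\Pi(x_0,\nu,\mu)$ vanishing at all zeros of $\tau$, for every $\nu$, is zero. Fix $\nu$ with $2\nu\notin\mathbb Z$. The residue of $\tau^{(j)}/\tau$ at $x_0$ is $j\mu^{j-1}$ plus lower powers of $\mu$. So there are polynomials $d_j$ such that $\sum_{j\ge1}d_j(x)\tau^{(j)}/\tau$ has the residue $\Pi$. This function is then entire. It has polynomial growth by Proposition \ref{apriori}(1) and the maximum principle, so it is a polynomial. Lemma \ref{indep} forces all $d_j$ to vanish, which proves the claim.

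The Laurent series of $f$ therefore has at most a simple pole, identically in $x_0,\nu,\mu$. Consider its part of top weight. The top parts of $x$ and $H$ are $x_0$ and $\mu$, and those of $H'$ and $H''$ begin with $-s^{-2}$ and $2s^{-3}$. The monomials $H'^iH''^j$ with $j\le1$ have distinct pole orders $2i+3j$. So the top part of $f$ is a polynomial in $x,\nu,H$ alone. Replace $H^j$ by $\tau^{(j)}/\tau$ in it, subtract the result from $f$, and conclude by induction on the weight.
\end{proof}

Put $\eta=H-\xi$ in $P_k$, and apply the lemma to the coefficient of each power of $\xi$. This gives
\[
P_k\tau=\mathcal L_k\tau,\qquad\mathcal L_k=\sum_jc_{kj}(x,\xi,\nu)(\partial_x-\xi)^j .
\]
As a reduced polynomial in $\mathbf w$, the function $(\partial_x-\xi)^j\tau/\tau$ is even in $\nu$, has weight at most $j$, and is monic of degree $j$ in $\eta$. Descending induction on $j$ shows that $c_{kj}$ is even in $\nu$ and has weight at most $2k-j$. In particular $\mathcal L_k$ has order at most $2k$.

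The only monomials of weight $2$ in $\mathbf z$ are $\hat\eta^2$, $p$ and $X$. By linearity, the part of weight $2$ of $\tilde F$ is $\alpha(\hat\eta^2+p)+\beta X$. The coefficient of $\hbar^2\hat\eta$ in \eqref{Fxi} gives $-2\alpha=4/5$.

To find $\beta$, take $\nu=0$ in \eqref{cmp}. This gives $\tilde{\mathsf F}=X/10+O(X^2)+o(1)$. In that limit $\hat\eta\to0$ and $p\to-X/4$. The second fact follows by interpolation from $H+x^2/8=O(1/x)$ and $H''=O(x^{3/2})$. Hence $\beta=0$, and $\mathcal L_1=-\frac25(\partial_x-\xi)^2$. This proves (a).

\subsection{The range of $t$}

Let $d=|t/n-1|+((1+|\nu|)/n)^{2/3}$, which is small. On the disc $|X-(t/n-1)|\le d$ we have $\ve^2\rho^2=O(d)$. Put $\Xi=\ve^4\bar H(X/\ve^2;\nu)$. This is continuous in $X$, and it is $O(d^2)$ by Theorem \ref{thm1}. By \eqref{TE}, $T-1-X=O(d^2)$. So the map $X\mapsto X+t/n-T$ sends the disc into itself. By Brouwer's theorem it has a fixed point, and there $t_n=t$. This proves (b) and completes the proof of Theorem \ref{thm2}. \qed

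\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{s:cor}

For bounded $x$ and fixed $\nu$, we may take $\xi=0$ in Theorem \ref{thm2}. By \eqref{TE}, the equation $t_n=n(1+\ve^2y)$ defines $x$ as a holomorphic function of $y$ and $\ve^2$, and
\[
x=y-\tfrac3{10}\ve^2y^2+O(\ve^4),\qquad N^2S=-\tfrac25\ve^2\nu^2y+O(\ve^4).
\]
Substitution in \eqref{main} gives \eqref{fixed} and the complete expansion. It may be differentiated in $y$, and $dy/dt=2\ve$. The formulas for $h_n$ and $\pi_n(0)$ follow from \eqref{ratios}, because replacing $n$ by $n+1$ at fixed $t$ replaces $y$ by $y-2\ve+O(\ve^3)$. This proves Corollary \ref{cor1}.

For Corollary \ref{cor2}, take $\xi=\mu$ on a disc $|x-x_0|\le c_1/\rho$ with $c_1$ small. This choice is allowed by \eqref{loc}, which also gives
\[
f(x):=\tau(x)e^{-\mu(x-x_0)}/\tau'(x_0)=(x-x_0)\big(1+O(\rho^2|x-x_0|^2)\big).
\]
Let $f_n$ be the bracket in \eqref{main}, multiplied by $e^{-\mu(x-x_0)}/\tau'(x_0)$. The case $m=1$ gives $f_n=f+O(\ve^2\rho)$. So $f_n$ has exactly one zero in the disc, counted with multiplicity, and $f_n'$ is close to $1$ on the disc of half the radius. Since $f(x_0)=f''(x_0)=0$, the case $m=2$ gives $f_n(x_0)=O(\ve^4\rho^3)$. Hence the zero lies within $O(\ve^4\rho^3)$ of $x_0$. As $dt_n/dx\asymp1/\ve$, the first assertion follows.

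Conversely, write a zero as $t=t_n$ with $\xi=\bar H(x)$, using Theorem \ref{thm2}(b). The case $m=1$ gives $|\tau(x)|\le C\ve^2\rho^2\|\tau\|$. By Theorem \ref{thm1}, $x$ then lies within $O(\ve^2\rho)$ of a pole $x_0$. Replacing $\xi$ by $\mu=\xi+O(\rho)$ at fixed $t_n$ moves $x$ by $O(\ve^2\rho)$. So $t$ is the simple zero found above. \qed

\appendix
\section{Proof of Lemma \ref{nf}}

For $(T,E,M)=(1,0,0)$ the right side of \eqref{curves} is $\sinh^4v$. In the coordinate $s=(3\phi_0(v))^{1/3}=v+O(v^3)$ we have $\sinh^4v\,dv^2=s^4ds^2$.

Let $\mathcal W$ be the Banach algebra of power series in $s$ that converge absolutely on a small closed disc. Consider the map
\[
(Z,\alpha_2,\alpha_1,\alpha_0)\mapsto(Z^4+\alpha_2Z^2+\alpha_1Z+\alpha_0)(dZ/ds)^2
\]
from $\{Z:dZ/ds\in\mathcal W\}\times\C^3$ to $\mathcal W$. Its differential at $(s,0,0,0)$ is
\[
\Big(\sum_{k\ge0}Z_ks^k,\alpha_2,\alpha_1,\alpha_0\Big)\mapsto\sum_{k\ge0}(2k+4)Z_ks^{k+3}+\alpha_2s^2+\alpha_1s+\alpha_0,
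\]
which is an isomorphism. By the inverse function theorem, the right side of \eqref{curves} times $dv^2$ equals $(Z^4+\alpha_2Z^2+\alpha_1Z+\alpha_0)\,dZ^2$ for unique $Z$ and $\alpha_j$, holomorphic in $(T,E,M)$.

Integrate the square roots of the two differentials around a small circle. In the variable $Z$ the result is $\pi i\alpha_1$. In the variable $v$, moving the contour to the two ends of the strip gives $2\pi iM$. Hence $\alpha_1=2M$. At the base point we have $\partial_T\alpha_2=1$, $\partial_T\alpha_0=0$ and $\partial_E\alpha_0=2$. So $X=\alpha_2$, $\Xi=\alpha_0/2-\alpha_2^2/8$ and $M$ can be used as coordinates in place of $T,E,M$. This proves existence and uniqueness. The reality and parity statements follow from uniqueness.

Give $v$ the weight $1$. By parity, $Z$ contains only odd weights, and $T,E$ contain only even weights. The terms of weight at most $4$ in \eqref{curves} give
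\[
T=1+X+T_4+O_6,\qquad E=\Xi+E_6+O_8,\qquad Z=v+Z_3+O_5,
\]
where subscripts denote weights. Put $Q_4=(v^2+X/2)^2+2Mv+2\Xi$. The terms of weight $6$ are
\[
Q_4'Z_3+2Q_4Z_3'=\big(v^2+\tfrac X2\big)\big(T_4+2Xv^2+\tfrac23v^4\big)+2MXv+\tfrac43Mv^3+M^2+2E_6 .
\]
Comparing powers of $v$, we find
\[
Z_3=\tfrac1{15}v^3+\tfrac3{10}Xv+\tfrac1{10}M,\qquad T_4=\tfrac3{10}X^2+\tfrac45\Xi,\qquad E_6=\tfrac25(X\Xi-M^2).
\]
This is \eqref{TE}. \qed

\end{document}
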